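# Quasi-neutral Dynamics of Recombination Modifiers and the Failure of the Reduction Principle with Three or More Selected Loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether selection can favour recombination in a constant environment is a basic question of population genetics. The reduction principle answers no: in a large, randomly mating population at equilibrium under viability selection, an allele that raises recombination cannot invade. This is a theorem for two selected loci, and for modifiers that multiply all recombination probabilities by a common factor (linear variation). Here we settle the general multilocus case by perturbing a neutral system in which all modifier alleles are equivalent. We prove that the principle holds for all viabilities if and only if the variation is linear. Every other modifier, including one that raises all recombination probabilities, invades a stable polymorphism for an open set of constant viabilities. If some recombination probability is left unchanged, as it is for loci on different chromosomes, arbitrarily weak selection suffices. The frequencies of $N$ modifier alleles of small effect follow a replicator equation, along which the mean recombination rate can increase. Three selected loci are enough for complete linkage to be invaded and for free recombination to resist invasion.

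## 1 Introduction

Recombination is widespread, although it breaks up combinations of alleles that selection has assembled [15, 18, 19]. Its evolution is usually studied with a *modifier* locus, which controls recombination and has no effect on viability [16]. The central result of this theory is the *reduction principle*. In an infinite, randomly mating population at equilibrium under constant viability selection, a new modifier allele spreads only if it lowers recombination. Explanations of recombination therefore add another force, such as mutation, migration, inbreeding, drift or a changing environment [10, 18].

The principle has been proved in several settings. For two selected loci it holds with arbitrary viabilities [5, 8, 9]. For any number of loci it holds under *linear variation*, where the modifier scales all transition probabilities equally; this was proved by Altenberg [1], completing [4] and using a theorem of Karlin [13]. Crossover modifiers acting on three or more loci are generally not linear. For them, Zhivotovsky, Feldman and Christiansen [20] obtained a generalized reduction principle under weak additive-by-additive epistasis, and Barton [6] gave a general approximation near linkage equilibrium. Further support comes from numerical work on three loci [12], from symmetric haploid models [7], and from a theorem on mutation rates at many loci [2].

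Altenberg's *principle of partial control* [3] suggests that a rate may increase when the modifier controls only part of the transformation of genotypes. In the examples known to us, the uncontrolled part is a different process, such as mutation or migration. To our knowledge it has remained open whether the reduction principle holds for many loci and arbitrary viabilities when selection and recombination act alone.

In this article, we show that linear variation is necessary as well as sufficient. The counterexamples need no position effects, sex differences or lethal genotypes, and the resident equilibrium is stable and fully polymorphic.

Our method comes from the study by Le, Gjini and Madec [14] of $N$ similar pathogen strains. They start from a neutral system with a manifold of equilibria, perturb its parameters, and obtain a replicator equation whose pairwise invasion fitnesses are computed from the neutral system. We let modifier alleles play the role of strains. Expansions around flat viabilities are classical in genetics [6, 17], but their leading term always supports reduction. We use a larger class of neutral systems, with epistasis that cancels in the marginal fitnesses, and we choose the neutral system so as to control the sign of the invasion fitness.

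Section 2 presents the model and its neutral systems. Section 3 computes the invasion fitness and states the main results, which are proved in Section 4. Section 5 applies them to standard genetic maps, and Section 6 discusses their scope.

## 2 System, methods and results

We first describe the model and derive an exact identity for invasion. We then introduce the quasi-neutral and neutral systems.

### 2.1 The general modifier model with $n$ selected loci and some initial analysis

The population is diploid and infinite, mates at random, and has discrete generations. There are $n$ diallelic selected loci, with haplotypes $x\in X=\{-1,1\}^n$. The viability $W(x,y)>0$ of a zygote depends only on $x+y$, so there are no position effects.

For $A\subset[n]=\{1,\dots,n\}$, let $x\star_Ay$ equal $x$ on $A$ and $y$ elsewhere. A *scheme* is a probability distribution $\rho$ on subsets of $[n]$. Here $\rho(A)$ is the probability that exactly the loci in $A$ enter a gamete from the same parental haplotype as the modifier allele. This covers every genetic map, every kind of interference and every position of the modifier.

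**Table 1. Quantities attached to a scheme $\rho$.**

| Symbol | Definition | Interpretation |
|---|---|---|
| $r_U$ | $\rho\{A:\ \emptyset\ne U\cap A\ne U\}$ | probability that the set of loci $U$ is broken up |
| $\pi_i$ | $\rho\{A:\ i\notin A\}$ | recombination fraction between the modifier and locus $i$ |
| $m_U$ | $\rho\{A:\ U\not\subset A\}$ | probability that the modifier is separated from part of $U$ |

The usual recombination fractions are $r_{ij}=r_{\{i,j\}}$. **Throughout, all schemes satisfy $\pi_i>0$ for every $i$.**

The modifier has alleles $a=1,\dots,N$, and genotype $ab$ has scheme $\rho^{ab}=\rho^{ba}$. Let $p_a(x)$ be the gamete frequencies, and write $p(f)=\sum_xp(x)f(x)$. The recursion is

$$\bar W\,p_a'(f)=\sum_b\sum_{x,y}p_a(x)p_b(y)W(x,y)\sum_A\rho^{ab}(A)\,f(x\star_Ay),\tag{2.1}$$

for all functions $f$, where $\bar W$ is the mean viability.

For a positive distribution $p$ on $X$, define

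$$K^p_\rho f(x)=\frac1{\bar W}\sum_yp(y)W(x,y)\sum_A\rho(A)f(x\star_Ay),\qquad w=K^p_\rho1 .$$

The function $w$ is the relative marginal fitness. Since $W>0$ and $\pi_i>0$, the matrix $K^p_\rho$ is primitive. A resident population with scheme $\rho$ evolves by $p'(f)=p(K^p_\rho f)$. Set

$$\Delta_Af(x,y)=f(x)+f(y)-f(x\star_Ay)-f(y\star_Ax),$$

$$C_\rho(p,f)=\frac1{2\bar W}\sum_A\rho(A)\sum_{x,y}p(x)p(y)W(x,y)\,\Delta_Af(x,y).$$

Symmetrizing in $x,y$ gives

$$p(K^p_\rho f)=p(wf)-C_\rho(p,f).\tag{2.2}$$

Hence $p$ is a resident equilibrium if and only if

$$p\big((w-1)f\big)=C_\rho(p,f)\quad\text{for all }f.\tag{2.3}$$

We call it *stable* if the resident Jacobian has spectral radius less than $1$.

The form $C_\rho$ is linear in $\rho$, and $C_\rho(p,1)=0$. The involution $(x,y)\mapsto(x\star_Ay,\,y\star_Ax)$ preserves $W$ and changes the sign of $\Delta_Af$. It also preserves $q\otimes q$ when $q$ is a product measure. Therefore

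$$C_\rho(q,\cdot)=0\quad\text{for every product measure }q\text{ and every }W.\tag{2.4}$$

Now fix two schemes $\rho_0,\rho_1$, and put $\sigma=\rho_1-\rho_0$ and $\rho_t=\rho_0+t\sigma$ for $t\in[0,1]$. Let $p_t$ be a positive equilibrium for $\rho_t$. A rare allele whose heterozygote with the resident has scheme $\rho_{t'}$ grows by the Perron eigenvalue $\lambda(t',t)$ of $K^{p_t}_{\rho_{t'}}$. It invades if $\lambda>1$ and is eliminated when rare if $\lambda<1$.

Let $v>0$ be the corresponding eigenfunction. Applying (2.2) to $v$ with both schemes gives the exact identity

$$\lambda(t',t)-1=(t'-t)\,\Gamma(t',t),\qquad \Gamma(t',t)=-\frac{C_\sigma(p_t,v)}{p_t(v)}.\tag{2.5}$$

**Definition.** The viability $W$ *favours $\rho_1$ over $\rho_0$* if there is a continuous family $(p_t)_{t\in[0,1]}$ of stable positive equilibria with $\Gamma>0$ on $[0,1]^2$.

In that case every step towards $\rho_1$, small or large, invades, and every step back is eliminated. By compactness and the implicit function theorem, this is an open condition on $W$.

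The reduction principle asserts that $\lambda(1,0)\le1$ whenever $r_U(\rho_1)\ge r_U(\rho_0)$ for all $U$. The variation is *linear* if $r_U(\rho_1)=\kappa\,r_U(\rho_0)$ for all $U$ and some constant $\kappa$.

### 2.2 Quasi-neutral system

A *neutral system* is a positive product measure $q$ together with a viability $W^0$ such that

$$\sum_yW^0(x,y)q(y)=1\quad\text{for all }x.$$

Write $\langle f,g\rangle=q(fg)$ and $H=\{f:q(f)=0\}$. For $\phi\in H$, the associated *quasi-neutral system* has viabilities

$$W(x,y)=W^0(x,y)+\epsilon\,\mathbf 1_{x=y}\,\frac{\phi(x)}{q(x)}.\tag{2.6}$$

Only complete homozygotes are perturbed.

### 2.3 Neutral system, $\epsilon=0$

By (2.4), the states $p_a=z_aq$, with $z$ in the simplex, are equilibria of (2.1) whatever the schemes $\rho^{ab}$. Three self-adjoint operators on $H$ describe the neighbourhood of this manifold:

$$\hat Wf(x)=\sum_yW^0(x,y)q(y)f(y),\qquad B_\rho=I-K^q_\rho,$$

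$$\langle f,R_\rho g\rangle=\frac14\sum_A\rho(A)\sum_{x,y}q(x)q(y)W^0(x,y)\,\Delta_Af\,\Delta_Ag .$$

The involution above shows that $K^q_\rho$ is a reversible Markov kernel. It is irreducible, so $B_\rho$ is positive definite on $H$.

The same involution gives, for $p=q(1+d)$ with $d\in H$,

$$C_\rho(p,f)=\langle R_\rho d,f\rangle+O(\|d\|^2\|f\|).\tag{2.7}$$

Also $w=1+\hat Wd+O(\|d\|^2)$. By (2.2), the resident Jacobian at $q$ is therefore

$$J_\rho=I+\hat W-R_\rho\quad\text{on }H.\tag{2.8}$$

We will use two further facts.

- Genotypes with at most one heterozygous locus have $\Delta_Af=0$, so they do not contribute to $R_\rho$.
- If $W^0\equiv1$, the orthogonal functions $e_U=\prod_{i\in U}(x_i-q(x_i))$ satisfy

$$R_\rho e_U=r_Ue_U,\qquad B_\rho e_U=m_Ue_U.\tag{2.9}$$

The first identity follows from $\Delta_Ae_U=(e_{U\cap A}(x)-e_{U\cap A}(y))(e_{U\setminus A}(x)-e_{U\setminus A}(y))$. The second follows by averaging over $y$.

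## 3 From the neutral system to selection on the modifier

### 3.1 Invasion fitness in the quasi-neutral system

We abbreviate $R_t=R_{\rho_t}$, and likewise $B_t$ and $J_t$.

**Lemma 1.** *Suppose that $J_t$ has spectrum in $(-1,1)$ for all $t\in[0,1]$, and put $d_t=(R_t-\hat W)^{-1}\phi$. For small $\epsilon$, system (2.6) has a continuous family of stable positive equilibria $p_t=q(1+\epsilon d_t)+O(\epsilon^2)$. Uniformly on $[0,1]^2$,*

$$\boxed{\ \Gamma(t',t)=\epsilon^2G(t',t)+O(\epsilon^3),\qquad G(t',t)=-\big\langle B_{t'}^{-1}R_td_t,\ R_\sigma d_t\big\rangle .\ }\tag{3.1}$$

*In particular, if $G>0$ on $[0,1]^2$, then $W$ favours $\rho_1$ over $\rho_0$ for small $\epsilon\ne0$.*

*Proof.* By (2.2) and (2.4), one generation maps $q$ to $q(1+\epsilon\phi)$. The implicit function theorem gives a smooth family $p_t$ whose first-order term solves $d_t=J_td_t+\phi$. Stability persists by continuity.

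By (2.4) and (2.7),

$$C_\rho(p_t,f)=\epsilon\langle R_\rho d_t,f\rangle+O(\epsilon^2\|f\|)$$

for every scheme $\rho$. Then (2.3) gives $w=1+\epsilon R_td_t+O(\epsilon^2)$.

Put $K=K^{p_t}_{\rho_{t'}}$ and normalize $v=1+u$ with $u\in H$. The equation $Kv=\lambda v$ becomes

$$(\lambda-K)u+(\lambda-1)=w-1.\tag{3.2}$$

The map $(u,c)\mapsto(\lambda-K)u+c$ on $H\times\mathbb R$ is within $O(\epsilon)$ of the isomorphism $(u,c)\mapsto B_{t'}u+c$. Hence $u=\epsilon B_{t'}^{-1}R_td_t+O(\epsilon^2)$. Insert this into (2.5) and use $C_\sigma(p_t,1)=0$. All estimates are uniform by compactness. ∎

If $W^0\equiv1$, the operators $B$, $R$ and $R_\sigma$ commute by (2.9), and the form (3.1) is nonpositive when recombination increases. This is the structure behind the approximations in [6, 20]. In other neutral systems these operators need not commute.

### 3.2 Main results

**Theorem 2.** *Let $\rho_0,\rho_1$ be schemes with $r_{ij}>0$ for all $i\ne j$.*

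*(a) If the variation is linear with factor $\kappa$, then $(\kappa-1)(\lambda(1,0)-1)\le0$ for every $W$ and every positive equilibrium of $\rho_0$.*

*(b) If the variation is not linear, then a nonempty open set of viabilities favours $\rho_1$ over $\rho_0$.*

Part (a) is the theorem of [1, 4] in our setting, and we include a short proof. Part (b) is the new statement. For $n=2$ every variation is linear, so three loci is the smallest possible number for a counterexample.

The next theorem determines when weak selection suffices.

**Theorem 3.**

*(a) Suppose that two sets $U,V$ with $U\cap V\neq\emptyset$ satisfy*

$$r_U(\rho_1)=r_U(\rho_0)>0,\qquad r_V(\rho_1)>r_V(\rho_0).$$

*Then viabilities arbitrarily close to $1$ favour $\rho_1$ over $\rho_0$. Other recombination fractions, and $r_V(\rho_0)$, may vanish.*

*(b) Suppose instead that $r_U(\rho_1)>r_U(\rho_0)>0$ whenever $|U|\ge2$. For every $\eta>0$, if $W$ is close enough to $1$, then $\lambda(1,0)\le1$ at every equilibrium of $\rho_0$ with $\min_xp(x)\ge\eta$.*

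Consider a modifier with $r_U(\rho_1)\ge r_U(\rho_0)>0$ for all $|U|\ge2$, with at least one strict inequality. It falls under exactly one of these cases, since one may take $U$ or $V$ to be $[n]$. Part (b) is a rigorous form of the conclusion of [6, 20].

Finally, we follow alleles of small effect beyond invasion. Let $z_a=p_a(1)$ be the frequency of allele $a$.

**Theorem 4.** *Let $p^*$ be a stable positive equilibrium for $\rho_t$, and let $g=\Gamma(t,t)$. Let $\beta$ be a symmetric $N\times N$ matrix and $\rho^{ab}=\rho_{t+\omega\beta_{ab}}$, with $t+\omega\beta_{ab}\in[0,1]$. Suppose that $\omega>0$ is small, that all alleles are present initially, and that $\sum_ap_a$ starts in a sufficiently small neighbourhood of $p^*$, independent of $\omega$.*

*From some generation $j_0=O(\log(1/\omega))$ on, $p_a=z_a(p^*+O(\omega))$. On bounded intervals of the slow time $\tau=\omega(j-j_0)$, the vector $z$ stays within $O(\omega)$ of the solution, started at $z(j_0)$, of*

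$$\boxed{\ \frac{dz_a}{d\tau}=z_a\big((\Lambda z)_a-z^T\Lambda z\big),\qquad \Lambda_{ab}=g\,(\beta_{ab}-\beta_{bb}).\ }\tag{3.3}$$

*If $g(\beta_{1b}-\beta_{ab})>0$ for all $a\ne1$ and all $b$, then $z_1\to1$ in the full system (2.1).*

Along (3.3),

$$\frac d{d\tau}z^T\beta z=2g\sum_az_a\big((\beta z)_a-z^T\beta z\big)^2.$$

Under the viabilities of Theorems 2(b) and 3(a) we have $g>0$, so the mean scheme moves monotonically towards $\rho_1$.

## 4 Proofs and explicit computations

### 4.1 Linear variation: proof of Theorem 2(a)

For $U\ne\emptyset$ we have $1-r_U=\sum_{A\supset U}(\rho(A)+\rho(A^c))$. Möbius inversion gives

$$\rho(A)+\rho(A^c)=-\sum_{U\supset A}(-1)^{|U\setminus A|}r_U\qquad(\emptyset\ne A\ne[n]).$$

Since $\Delta_A=\Delta_{A^c}$ and $\Delta_\emptyset=0$, it follows that $C_{\rho_1}=\kappa C_{\rho_0}$. With $K=K^p_{\rho_1}$, equations (2.2) and (2.3) give

$$p(Kf)=p(wf)-\kappa\,p((w-1)f).$$

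For $\kappa\ge1$, Young's inequality gives $v(x)^{\kappa-1}v(y)\le(1-\frac1\kappa)v(x)^\kappa+\frac1\kappa v(y)^\kappa$. Multiplying by $p(x)K(x,y)$ and summing, we obtain

$$\lambda\,p(v^\kappa)\le\Big(1-\frac1\kappa\Big)p(wv^\kappa)+\frac1\kappa\,p\big(K(v^\kappa)\big)=p(v^\kappa).$$

For $0<\kappa<1$ the inequality is reversed, by Bernoulli's inequality. ∎

### 4.2 Nonlinear variation: proof of Theorem 2(b)

The idea is to concentrate the form (3.1) on one rare haplotype of above-average fitness. Resident recombination removes this haplotype on balance, while the change made by the modifier produces it.

**Step 1: two sets with different relative changes.** The ratios $r_U(\rho_1)/r_U(\rho_0)$, for $|U|\ge2$, are not all equal. One of them therefore differs from the ratio for $[n]$. This gives sets $U,V$ with different ratios and a common locus, which we label $1$.

Put $\ell_U(t)=\frac d{dt}\log r_U(\rho_t)$. If the ratio for $U$ is $1+c$, then $\ell_U(t)=c/(1+tc)$, which increases with $c$. After exchanging $U$ and $V$ if necessary, $\ell_U<\ell_V$ on $[0,1]$. Fix $\gamma\in(0,1)$ so close to $1$ that $\ell_U-\gamma\ell_V<0$ on $[0,1]$.

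Write $x=(x_1,\xi)$ with $\xi\in Y=\{-1,1\}^{\{2,\dots,n\}}$. For $1\in Z\subset[n]$, let $\chi_Z(\xi)=\prod_{i\in Z\setminus\{1\}}\xi_i$. Define $L_\rho$ on functions on $Y$ by $L_\rho\chi_Z=r_Z(\rho)\chi_Z$. It is symmetric for counting measure, has spectrum in $[0,1]$, and its kernel consists of the constants. Put

$$\psi=\chi_U-\gamma\chi_V,\qquad \psi_t=L_\sigma L_{\rho_t}^{-1}\psi=\ell_U(t)\chi_U-\gamma\ell_V(t)\chi_V .$$

At $\xi^*=(1,\dots,1)$ we have $\psi(\xi^*)\psi_t(\xi^*)=(1-\gamma)(\ell_U-\gamma\ell_V)<0$.

Let $\mu$ be the product measure on $Y$ that gives allele $+1$ frequency $\theta$ at each locus. As $\theta\to0$, $\mu(\xi^*)/\mu(\xi)\to0$ for all $\xi\ne\xi^*$. We can therefore fix $\theta$ such that

$$\sum_\xi\frac{\psi(\xi)\psi_t(\xi)}{\mu(\xi)}<0\quad\text{for all }t\in[0,1].\tag{4.1}$$

**Step 2: the neutral system.** Let $0<s,k<\min\mu$, and note that $\min\mu\le1/4$. Define

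$$P(\xi,\eta)=1+s-\frac{s\,\mathbf 1_{\xi=\eta}}{\mu(\xi)},$$

$$Q(\xi,\eta)=\frac{k}{|Y|\,\mu(\xi)\mu(\eta)}+\frac{\mathbf 1_{\xi=\eta}}{\mu(\xi)}\Big(1-\frac k{\mu(\xi)}\Big).$$

Both kernels are positive, depend only on $\xi+\eta$, and have $\mu$-average $1$ in $\eta$.

Give allele $+1$ at locus $1$ a small frequency $\delta$, and let $q$ be the product of this distribution with $\mu$. For $x=(x_1,\xi)$ and $y=(y_1,\eta)$, set

$$W^0(x,y)=\begin{cases}c_P\,P(\xi,\eta)&x_1=y_1=-1,\\ c_Q\,Q(\xi,\eta)&x_1\ne y_1,\\ 1/2&x_1=y_1=1,\end{cases}$$

$$c_Q=\frac{1-\delta/2}{1-\delta},\qquad c_P=\frac{1-\delta c_Q}{1-\delta}.$$

Then $(q,W^0)$ is a neutral system, and $c_P,c_Q\to1$ as $\delta\to0$.

**Step 3: the limit $\delta\to0$.** The function $e=x_1-q(x_1)$ satisfies

$$R_\rho e=0,\qquad \hat We=\delta(\tfrac12-c_Q)e,\qquad K^q_\rho e=(1-\pi_1)e+\pi_1\hat We .$$

So $e$ is an eigenfunction of $J_\rho$, with eigenvalue in $(0,1)$ for small $\delta$. By self-adjointness, all three operators preserve $H'=H\cap e^\perp$.

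Let $H_\mu$ be the space of mean-zero functions in $L^2(\mu)$. Identify $H'$ isometrically with $H_\mu\oplus H_\mu$ through

$$f\mapsto(F_-,F_+)=\big(\sqrt{1-\delta}\,f(-1,\cdot),\ \sqrt\delta\,f(1,\cdot)\big).$$

In the bilinear forms of $\hat W$, $R_\rho$ and $K^q_\rho$, we split the pairs $(x,y)$ according to how many copies of the rare allele at locus $1$ they carry.

- Pairs with no copy give, in the limit, the operators of the neutral system $(\mu,P)$ acting on $F_-$.
- Pairs with two copies have weight $O(\delta^2)$ and contribute $O(\delta)$.
- Pairs with one copy have weight $O(\delta)$. Only their terms quadratic in $F_+$ survive, and the others are $O(\sqrt\delta)$.

For $\hat W$ there is no surviving term of the last kind. For $R_\rho$ the surviving term is

$$\frac12\sum_A\rho(A)\sum_{\xi,\eta}\mu(\xi)\mu(\eta)Q(\xi,\eta)\big(F_+(\xi)-F_+(\xi')\big)^2=k\sum_\xi F_+(\xi)\,L_\rho F_+(\xi).$$

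Here $\xi'$ is the background of the recombinant carrying the rare allele, which started on background $\xi$. The equality holds because the diagonal part of $Q$ contributes nothing, and its other part makes $\xi,\eta$ uniform, so that the characters $\chi_Z$ diagonalize the form.

For $K^q_\rho$ the surviving term is the operator

$$F_+\mapsto\sum_\eta\mu(\eta)Q(\xi,\eta)\sum_{A\ni1}\rho(A)F_+(\xi\star_A\eta)=(1-\pi_1)F_++O(k),$$

where the constant in $O(k)$ depends only on $\mu$. Thus, uniformly in $t$,

$$\hat W\to(-sI)\oplus0,\qquad R_t\to R_t^-\oplus k\mu^{-1}L_{\rho_t},\qquad B_t\to B_t^-\oplus B_t^+,\tag{4.2}$$

with $B_t^+=\pi_1(\rho_t)I+O(k)$. The operator $B_t^-$ is positive definite. Since $P=1+s$ off the diagonal, (2.9) shows that $R_t^-$ has spectrum in $[0,1+s]$.

**Step 4: stability.** By (2.8) and (4.2), $J_t$ converges on $H'$ to

$$\big((1-s)I-R_t^-\big)\oplus\big(I-k\mu^{-1}L_{\rho_t}\big).$$

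The first block has spectrum in $[-2s,1-s]$. For nonzero $F\in H_\mu$,

$$0<k\sum_\xi F\,L_{\rho_t}F\le\frac k{\min\mu}\|F\|_\mu^2<\|F\|_\mu^2 ,$$

so the second block has spectrum in $(0,1)$. The hypothesis of Lemma 1 therefore holds for small $\delta$.

**Step 5: the sign.** Let $\phi\in H'$ have coordinates $(0,\psi/\mu)$. This is allowed because $\sum_\xi\psi(\xi)=0$. The vectors in (3.1) remain in $H'$. By (4.2), as $\delta\to0$,

$$d_t\to\big(0,\ k^{-1}L_{\rho_t}^{-1}\psi+\text{const}\big),\qquad R_td_t\to(0,\psi/\mu),\qquad R_\sigma d_t\to(0,\psi_t/\mu).$$

Consequently,

$$\lim_{k\to0}\ \lim_{\delta\to0}\ G(t',t)=-\frac1{\pi_1(\rho_{t'})}\sum_\xi\frac{\psi(\xi)\psi_t(\xi)}{\mu(\xi)},$$

with both limits uniform on $[0,1]^2$. The right side is positive by (4.1). Choose $k$, then $\delta$, then $\epsilon$ small, and apply Lemma 1. ∎

### 4.3 Arbitrarily weak selection: proof of Theorem 3(a)

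Let $q$ be uniform, and write $x^Z=\prod_{j\in Z}x_j$. Choose $i\in U\cap V$, put $T=U\triangle V$, and let $x^{(i)}$ be $x$ with locus $i$ flipped. For small $s$ and $0<2h<s$, set

$$W^0(x,y)=1+s-2^ns\,\mathbf 1_{y=x}+2^nh\,x^T\big(\mathbf 1_{y=x^{(i)}}-\mathbf 1_{y=x}\big).\tag{4.3}$$

Since $i\notin T$, this depends only on $x+y$. Its rows have average $1$, so it defines a neutral system. It tends to $1$ as $s\to0$.

For $Z\ne\emptyset$, direct substitution gives

$$\begin{aligned}\hat Wx^Z&=-s\,x^Z-2h\,\mathbf 1_{i\in Z}\,x^{Z\triangle T},\\ R_\rho x^Z&=(1+s)r_Z\,x^Z,\\ B_\rho x^Z&=(1+s)m_Z\,x^Z+2h\pi_i\,\mathbf 1_{i\in Z}\,x^{Z\triangle T}.\end{aligned}$$

For every scheme, $J_\rho$ thus has spectrum in $[-2s-2h,\ 1-s+2h]\subset(-1,1)$.

The plane spanned by $x^U$ and $x^V$ is invariant. Put

$$c=r_U(\rho_0),\qquad r=r_V(\rho_t),\qquad \alpha_U=s+(1+s)c,\qquad \alpha_V=s+(1+s)r.$$

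On this plane,

$$R_t-\hat W=\begin{pmatrix}\alpha_U&2h\\2h&\alpha_V\end{pmatrix},\qquad B_{t'}=\begin{pmatrix}(1+s)m_U&2h\pi_i\\2h\pi_i&(1+s)m_V\end{pmatrix},$$

where $m_U,m_V,\pi_i$ are evaluated at $\rho_{t'}$.

Take $\phi=\alpha_Ux^U+(2h+\nu)x^V$, which does not depend on $t$. With $D=\alpha_U\alpha_V-4h^2\ge s^2-4h^2>0$, we find $d_t=d_Ux^U+d_Vx^V$, where

$$d_U=1-\frac{2h\nu}D,\qquad d_V=\frac{\nu\alpha_U}D .$$

Since $r_U$ is constant, $R_\sigma d_t=(1+s)\big(r_V(\rho_1)-r_V(\rho_0)\big)d_Vx^V$. Formula (3.1) becomes

$$\boxed{\ G=\frac{(1+s)^2\big(r_V(\rho_1)-r_V(\rho_0)\big)}{\det B_{t'}}\ d_V\,\Big[2h\pi_i\,c\,d_U-(1+s)\,m_U\,r\,d_V\Big],\ }\tag{4.4}$$

where the determinant is that of the positive definite $2\times2$ matrix above.

As $\nu\downarrow0$, the bracket converges uniformly to $2h\pi_ic>0$, while $d_V>0$. So $G>0$ on $[0,1]^2$ for small $\nu>0$, and Lemma 1 applies. ∎

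### 4.4 Strict increase under weak selection: proof of Theorem 3(b)

Suppose that the statement fails. Take a sequence $W\to1$ with equilibria $p\ge\eta$ and $\lambda>1$. Write $p=q(1+d)$, where $q$ is the product of the marginals of $p$, and pass to a subsequence along which $p$ converges.

The limit is an equilibrium of recombination alone. Geiringer's theorem [11] says that such an equilibrium is a product measure when all $r_{ij}>0$. Hence $d\to0$.

Let $R$ and $B$ refer to the neutral system $(q,1)$. The components $d_U$ of $d$ along $e_U$ vanish for $|U|\le1$. By (2.4) and (2.7),

$$C_\rho(p,f)=\langle R_\rho d,f\rangle+o(\|d\|)\|f\|.$$

Equation (2.3) gives $w-1=R_0d+o(\|d\|)$, and (3.2) then gives $u=B_1^{-1}R_0d+o(\|d\|)$. By (2.5) and (2.9),

$$(\lambda-1)\,p(v)=-\sum_{|U|\ge2}\frac{r_U(\rho_0)\big(r_U(\rho_1)-r_U(\rho_0)\big)}{m_U(\rho_1)}\,\|d_U\|^2+o(\|d\|^2).$$

The right side is eventually nonpositive, which is a contradiction. ∎

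### 4.5 The slow dynamics: proof of Theorem 4

Scale $W$ so that $\bar W=1$ at $p^*$. Let $M_\rho[p]$ be the transpose of $\bar WK^p_\rho$. It is linear in both $p$ and $\rho$. With $p=\sum_bp_b$, system (2.1) reads

$$\bar Wp_a'=\Big(M_{\rho_t}[p]+\omega\sum_b\beta_{ab}M_\sigma[p_b]\Big)p_a.\tag{4.5}$$

Let $v$ be the Perron eigenfunction of $K^{p^*}_{\rho_t}$, normalized by $p^*(v)=1$. By (2.2) and (2.5), $g=(M_\sigma[p^*]p^*)(v)$.

**Fast variables.** Summing (4.5) over $a$ shows that $p$ follows the resident map up to an error $O(\omega)$. That map is a contraction near $p^*$ in a suitable norm. In generation $j$ we therefore have $p-p^*=O(\varepsilon_j)$, where $\varepsilon_j=\omega+\vartheta^j$ for some $\vartheta<1$.

The vectors $u_a=p_a/p_a(v)$ lie in a fixed compact set. By (4.5),

$$u_a'-p^*=M_{\rho_t}[p^*](u_a-p^*)+O(\varepsilon_j).$$

This matrix has spectral radius less than $1$ on $\{u:u(v)=0\}$, by primitivity. After increasing $\vartheta$ if necessary, $u_a-p^*=O(\varepsilon_j)$. Choose $j_0=O(\log(1/\omega))$ with $\vartheta^{j_0}\le\omega$.

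**Slow variables.** Put $y_a=p_a(v)/p(v)$. For $j\ge j_0$ we have $z_a=y_a(1+O(\omega))$, and (4.5) gives

$$\bar W\,\frac{p_a'(v)}{p_a(v)}=1+\big(M_{\rho_t}[p-p^*]p^*\big)(v)+\omega g\,(\beta y)_a+O(\omega^2).$$

The second term on the right is $O(\omega)$ and does not depend on $a$. Normalizing, we obtain

$$y_a'=y_a\Big[1+\omega g\big((\beta y)_a-y^T\beta y\big)+O(\omega^2)\Big].$$

On the simplex, $g((\beta y)_a-y^T\beta y)=(\Lambda y)_a-y^T\Lambda y$. So this is Euler's scheme for (3.3) with local error $O(\omega^2)$, and Gronwall's inequality gives the error estimate.

Under the last hypothesis of the theorem, each ratio $y_a/y_1$ with $a\ne1$ is multiplied in every generation by at most $1-c\omega$, for some $c>0$. Hence $z_1\to1$. ∎

## 5 Illustrations of the model and interpretations

In this section there are three selected loci, in the order $1,2,3$, and no interference.

### 5.1 A modifier that lengthens the whole genetic map can invade

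Under Haldane's map, two loci at distance $\ell$ have recombination fraction $(1-e^{-2\ell})/2$. An allele that multiplies all distances by $\kappa>1$ multiplies this fraction by $(1-u^\kappa)/(1-u)$, where $u=e^{-2\ell}$. By convexity this factor is strictly monotone in $u$, so it differs between the pairs $\{1,2\}$ and $\{1,3\}$.

The variation is therefore not linear. By Theorem 2(b), the allele invades for suitable viabilities, on any map of positive finite distances. It does so although it strictly raises every recombination fraction.

### 5.2 Free recombination can be favoured under weak selection

Let the modifier lie outside the interval between loci $1$ and $2$, and let it control $r=r_{12}\in[0,1/2]$. Let $r_{23}=c>0$ be fixed. The scheme is affine in $r$, so Theorem 3(a) applies with $U=\{2,3\}$ and $V=\{1,2\}$. The viabilities from (2.6) and (4.3) are:

| Genotype | Viability |
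|---|---|
| homozygous at all three loci | $1-7s-8h\,x_1x_3+8\epsilon\,\big(\alpha_Ux_2x_3+(2h+\nu)x_1x_2\big)$ |
| heterozygous at locus $2$ only | $1+s+8h\,x_1x_3$ |
| all others | $1+s$ |

For small $\nu>0$ and then small $\epsilon$, every allele that raises $r$ invades, and every allele that lowers it is eliminated. Complete linkage is invaded, and $r=1/2$ is the only value that resists invasion. When $c=1/2$, locus $3$ may lie on a second chromosome, so the uncontrolled process is just Mendelian assortment.

The mechanism can be read from (4.4). Recombination between loci $2$ and $3$ maintains differences in marginal fitness. The term in $h$ makes the rate at which the modifier moves between fitter and less fit backgrounds depend on $x_1x_3$. This lowers the long-term value of haplotypes with $x_1x_2=1$. A small $\nu>0$ puts exactly these haplotypes in excess, and crossing over between loci $1$ and $2$ removes the excess.

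### 5.3 Selection towards an intermediate rate

In the same example, let the modifier be unlinked, so that $\pi_2=1/2$ and $m_U=(1+c)/2$. For $\nu>0$, the sign of (4.4) is that of

$$E(r)=2hc\,(D-2h\nu)-(1+s)(1+c)\,\alpha_U\,\nu\,r,$$

which is affine in $r$. Given $r^*\in(0,1/2)$, there is a unique $\nu>0$ with $E(r^*)=0$. It satisfies $\nu=O(h)$, so $E(0)>0$ for small $h$. Then $E(r)$ has the sign of $r^*-r$.

Outside any prescribed neighbourhood of $r^*$, and for small $\epsilon$, selection on the modifier therefore points towards $r^*$. Constant viabilities can thus select for any intermediate recombination rate, to any accuracy.

### 5.4 Summary of outcomes

**Table 2. Can an allele that increases recombination invade a stable polymorphism?**

| Effect of the allele | Weak selection | Arbitrary selection |
|---|---|---|
| multiplies all $r_U$ by one factor | no | no |
| strictly raises all $r_U$, by unequal factors | no, away from the boundary of the simplex | yes |
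| raises some $r_U$ and leaves others unchanged | yes | yes |

## 6 Concluding remarks

For two selected loci, the reduction principle holds because every recombination modifier is linear. With three or more loci, linear variation is the exact condition for the principle to hold under all viabilities. Every other modifier is favoured by some constant viabilities, at a stable equilibrium, with no further evolutionary force. This confirms the idea of partial control [3] within recombination itself.

The quasi-neutral approach of [14] reduces the problem to the sign of one quadratic form, built from three operators of the neutral system. These operators commute when the neutral viabilities are flat, which explains why the usual weak-selection formulas support reduction.

Our results establish what is possible, and they do not show that it is common. The viabilities in Theorem 2(b) are strongly epistatic, those in Theorem 3(a) form a narrow open set, and selection on the modifier is weak in both cases. We prove fixation for alleles of small effect. For alleles of large effect we prove only invasion and resistance to invasion. It would be interesting to know how often natural patterns of epistasis make the form (3.1) positive, and to determine the slow dynamics when several alleles of large effect segregate together.
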